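# FULL LARGE DEVIATION PRINCIPLES FOR OCCUPATION TIMES OF MARKOV PROCESSES UNDER ARBITRARILY SMALL KILLING

Claude

*Autonomous unpublished manuscript*

We show that the occupation measures of every progressively measurable Markov process on a Lusin space, started from any law, satisfy a full large deviation principle in the weak topology once the process is killed at a suitable rate. The killing rate may be arbitrarily small in $L_1$, and the rate function is explicit and good. No irreducibility, Feller property, tightness or path regularity is assumed. For the original process this gives matching bounds on all open and all closed sets under one moment constraint. We also obtain three results without killing, and show by example that it cannot be omitted in general.

**1. Introduction.** Let $E$ be a Borel subset of a compact metric space $\bar E$, and let $B_b(E)$ denote the bounded Borel functions on $E$. The spaces of probability measures $\mathcal M(E)\subset\mathcal M(\bar E)$ carry the weak topology, and $\mu(f)=\int f\,d\mu$. Every Lusin space is of this form after its topology is refined. Moreover, given functions $f_1,\dots,f_r\in B_b(E)$ become continuous under the embedding $x\mapsto(x,f_1(x),\dots,f_r(x))$. Our results therefore apply to any prescribed basic neighborhood of the $\tau$-topology, which is the topology generated by $B_b(E)$.

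Let $\{\Omega,\mathcal F_t^o,X_t,P^x\}$, $t\ge0$, be a progressively measurable Markov process on $E$ with infinite lifetime, shifts $\theta_t$ and jointly measurable transition function $p_t$. Put
$$R=\int_0^\infty e^{-t}p_t\,dt,\qquad L_t=\frac1t\int_0^t\delta_{X_s}\,ds .$$
We use the functional of Donsker and Varadhan [7] in the form
$$I_h(\mu)=\sup_{g\in B_b(E)}\int(g-\log p_he^g)\,d\mu,\qquad H(\mu)=\sup_h\frac{I_h(\mu)}h,\tag{1.1}$$
where $h$ always ranges over $1,\frac12,\frac14,\dots$. Given a reference measure $m$, let $I(\mu)=H(\mu)$ if $\mu\ll m$, and $I(\mu)=\infty$ otherwise.

Jain and Krylov [9] consider semigroups on $L_2(m)$. Assuming essential irreducibility and Skorokhod paths, they prove the lower bound with rate $I$, outside a set of starting points that depends on the neighborhood. Related results for irreducible processes are in [6, 8, 13, 16]. Their upper bound with rate $I$ holds for small $\tau$-neighborhoods, and hence for $\tau$-compact sets. In the weak topology they need the Feller property, and the upper rate function is then a smaller one. Thus their results do not say in what sense the lower bound is exact for a fixed set.

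The full large deviation principle (LDP) can fail even for irreducible countable chains [1, 3]. The usual remedy is a compactness hypothesis, as in [7, 16], or in [15] for symmetric processes with Feynman–Kac weights. Without irreducibility, the weak LDP, whose upper bound is restricted to compact sets, was proved for countable chains by Jiang and Wu [10] and by Daures [4]. Daures [5] also obtains it for chains on $\mathbb R^d$ with suitably regular densities, without a formula for the rate function.

Our goal is to obtain matching bounds on all open and all closed sets with none of these hypotheses. Fix any initial law $\beta$, possibly a point mass, and take
$$m=\beta R.\tag{1.2}$$

DEFINITION 1.3. A Borel set $D$ is *absorbing* if, for every $t$, $p_t(x,E\setminus D)=0$ for $m$-a.e. $x\in D$.

Choose absorbing sets $D_1,D_2,\dots$ that are dense in $L_1(m)$ among all absorbing sets, and let $\pi=(1_{D_j})_j:E\to Z=\{0,1\}^{\mathbb N}$. Let $\bar m$ be the image of $m$ under $\pi$, and let $m=\int m_z\,\bar m(dz)$ be the disintegration. The fibers of $\pi$ play the role of communicating classes, and there may be uncountably many. The classes visited by a path $\omega$ determine the measure
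$$m_\omega=\int_0^\infty e^{-t}m_{\pi(X_t(\omega))}\,dt,\tag{1.4}$$
which is $P^\beta$-a.s. independent of the choices made.

For a Borel function $W:E\to[0,\infty]$, write $A_t=\int_0^tW(X_s)\,ds$. For $\mu\in\mathcal M(\bar E)$, put
$$I^W_\omega(\mu)=\begin{cases}H(\mu)+\mu(W),&\text{if }\mu\ll m_\omega,\\ \infty,&\text{otherwise.}\end{cases}\tag{1.5}$$
With $G$ ranging over open subsets of $\mathcal M(\bar E)$, define
$$j_W(G)=\operatorname*{ess\,inf}_\omega\ \inf_GI_\omega^W,\qquad J_W(\mu)=\sup_{G\ni\mu}j_W(G),\qquad J=J_0 .\tag{1.6}$$
Here $j_W(G)$ is the largest $a$ such that $I^W_\omega\ge a$ on $G$ for $P^\beta$-a.e. $\omega$. The function $J_W$ is lower semicontinuous, and its restriction to $\mathcal M(E)$ does not depend on the compactification. It need not be convex (Example 6.3).

THEOREM 1.7 (Upper bound). *Let $\rho\ll m$ be a probability measure and let $\varepsilon>0$. There is a Borel function $W\ge0$ with $m(W)+\rho(W)<\varepsilon$ such that, for every $\kappa>0$, the level sets of $J_{\kappa W}$ are compact subsets of $\mathcal M(E)$ and, for every closed $F\subset\mathcal M(E)$,*
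$$\limsup_{t\to\infty}\frac1t\log E^\beta[e^{-\kappa A_t};L_t\in F]\le-\inf_FJ_{\kappa W}.$$

THEOREM 1.8 (Lower bound). *For every Borel $W\ge0$ with $m(W)<\infty$, including $W=0$, and every open $G\subset\mathcal M(\bar E)$,*
$$\liminf_{t\to\infty}\frac1t\log E^\beta[e^{-A_t};L_t\in G]\ge-j_W(G)\ge-\inf_GJ_W .$$

Together these give the full LDP for the process killed at rate $\kappa W$, for all $\kappa>0$. Letting $\kappa\downarrow0$ gives a statement about the original process whose rate function does not involve $W$.

COROLLARY 1.9. *The function $W$ of Theorem 1.7 can be chosen so that, for all closed $F$ and open $G$ in $\mathcal M(E)$,*
$$\sup_{M<\infty}\limsup_{t\to\infty}\frac1t\log P^\beta(L_t\in F,\ L_t(W)\le M)\le-\inf_FJ,$$
$$\sup_{M<\infty}\liminf_{t\to\infty}\frac1t\log P^\beta(L_t\in G,\ L_t(W)\le M)\ge-\inf_GJ.$$

REMARK 1.10. If $\beta$ is invariant, then $P^\beta(L_t(W)>M)\le\varepsilon/M$, so the constraint is typical. For a transient process it need not be. The function $W$ cannot in general be omitted or taken bounded (Example 6.1), nor can it be chosen independently of the topology (Example 6.2).

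The irreducibility hypothesis of [9] is the following.

CONDITION 1.11. If $m(B)>0$, then $R1_B>0$ $m$-a.e.

As in [9], a set is *$m$-thin* if it lies in $\{R1_N>0\}$ for some $m$-null $N$.

THEOREM 1.12. *Under Condition 1.11, $J_W$ is the lower semicontinuous envelope of $\mu\mapsto I(\mu)+\mu(W)$. Furthermore:*

(i) *The upper bounds of Theorem 1.7 and Corollary 1.9 hold with $\sup_{x\in E}E^x$ and $\sup_{x\in E}P^x$ in place of $E^\beta$ and $P^\beta$.*

(ii) *If $m(W)<\infty$, there is one $m$-thin set such that the bound of Theorem 1.8 holds under $P^x$ for all open $G$, whenever $x$ is outside this set and $A_t<\infty$ $P^x$-a.s. for all $t$. The last requirement holds for $m$-a.e. $x$, and for all $x$ if $W=0$.*

Under the hypotheses of [9], Theorem 1.15, the $\sigma$-finite reference measure is equivalent to $\beta R$ for any probability $\beta$ equivalent to it. By Lemma 2.15 of that paper, their $I$ is ours. Hence part (ii) contains their lower bound, without the assumption on paths and with a single exceptional set for all weakly open sets.

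The remaining results need neither killing nor a constraint. We call the semigroup *Feller* if each $p_t$ preserves $C_b(E)$.

THEOREM 1.13. *Assume Condition 1.11 and the Feller property. There is an $m$-null set $N$ such that $J=H$ on $\mathcal M(E\setminus N)$. For every $x$ outside one $m$-thin set, $L_t\in\mathcal M(E\setminus N)$ $P^x$-a.s., and under $P^x$ it satisfies the weak LDP on that space with rate function $H$.*

Write $\Lambda(f)=\sup\{\mu(f)-H(\mu):\mu\ll m\}$.

THEOREM 1.14. *For any process and any $\beta$, the following are equivalent.*

(i) $\limsup_{t\to\infty}t^{-1}\log E^\beta e^{tL_t(f)}\le\Lambda(f)$ *for all $f\in B_b(E)$.*

(ii) *For every Borel embedding of $E$ in a compact metric space $\bar E$, the full LDP holds under $P^\beta$ on $\mathcal M(\bar E)$, with rate function $J$.*

*Both hold if the semigroup is symmetric with respect to $\beta$, whether or not it is ergodic.*

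THEOREM 1.15. *For any process and any $\beta$, there is a finer Polish topology on $E$, with the same Borel sets, in which $L_t$ satisfies the weak LDP on $\mathcal M(E)$ under $P^\beta$. The rate function is $J$, computed in that topology.*

Several ideas in the proofs have earlier sources. The coupling formula and the change of measure are due to Donsker and Varadhan [7]. Joining stationary stretches through a window of return times follows [8, 9], and the ordering of classes appears in [4, 5, 10]. Our duality argument is related to the minimax method of Kosygina, Rezakhanlou and Varadhan [12]. That method leads to the envelope of $I$ as the quenched rate function of random walks in random environment [14, 17], where an ergodic theorem on the lattice controls the error. Here we absorb all the errors into $W$, while allowing for the effect of $W$ on the rate function.

Section 2 contains preliminary lemmas. The upper and lower bounds are proved in Sections 3 and 4. Section 5 treats the process without killing, and Section 6 gives examples.

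**2. Some preliminary results.** We first note that (1.2) makes strong continuity automatic.

LEMMA 2.1. *We have $mp_t\le e^tm$, and $p_tg\to g$ in $L_1(m)$ as $t\downarrow0$ for $g\in B_b(E)$. If $m(W)<\infty$, then all $A_t$ are finite a.s. under $P^\beta$, and under $P^x$ for $m$-a.e. $x$.*

PROOF. The first assertion follows from (1.2). By the Markov property,
$$m(|p_tg-g|)\le E^\beta\int_0^\infty e^{-s}|g(X_{s+t})-g(X_s)|\,ds,$$
which tends to $0$ by continuity of translations in $L_1$ and bounded convergence. Finally, $E^\beta A_t$ and $E^mA_t$ are at most $e^tm(W)$. □

We write $\operatorname{Ent}$ for relative entropy.

LEMMA 2.2. *For a sub-Markov kernel $k$ on $E$ and $\mu\in\mathcal M(E)$,*
$$\sup_{g\in B_b(E)}\int(g-\log ke^g)\,d\mu=\min_\gamma\operatorname{Ent}(\gamma\mid\mu\otimes k),$$
*where both marginals of $\gamma$ equal $\mu$. The supremum may be restricted to $C(\bar E)$.*

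PROOF. For $\nu\in\mathcal M(\bar E)$, let $\Psi(\nu)$ be the least value of $\operatorname{Ent}(\gamma\mid\mu\otimes k)$ over $\gamma$ with marginals $\mu$ and $\nu$. By compactness of $\mathcal M(\bar E^2)$, it is attained and $\Psi$ is lower semicontinuous. Also, $\Psi$ is convex and nonnegative. The Gibbs variational formula, applied to each $k(x,\cdot)$, gives
$$\sup_\nu\{\nu(g)-\Psi(\nu)\}=\int\log ke^g\,d\mu$$
for bounded Borel $g$. So the supremum in the lemma is at most $\Psi(\mu)$. By the Fenchel–Moreau theorem, continuous $g$ already give $\Psi(\mu)$. □

In particular, $H$ is Borel. It is nonnegative and, being a supremum of integrals, satisfies Jensen's inequality for mixtures.

Let $p_h^Wg(x)=E^x[e^{-A_h}g(X_h)]$, and define $I_h^W$ by (1.1) with $p_h^W$ in place of $p_h$. If $W$ is bounded, adding and subtracting $\log p_h^We^g$ shows that $I_{2h}^W\le2I_h^W$. Thus $I_h^W/h$ increases as $h\downarrow0$, and in particular $I_h/h\uparrow H$.

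LEMMA 2.3. *Let $W\ge0$, $\mu\ll m$ and $c=H(\mu)+\mu(W)<\infty$. For each $h$ there is a Borel function $r\ge0$ on $E^2$ such that*
$$Q_h=r(X_0,X_h)e^{-A_h}P^\mu$$
*is a probability under which $X_0$ and $X_h$ have law $\mu$ and $E^{Q_h}\log r(X_0,X_h)\le ch$. Moreover, $E^{Q_h}L_h(V)\to\mu(V)$ as $h\downarrow0$, for every $V\in B_b(E)$.*

PROOF. If $I_h^W(\mu)\le ch$, let $r$ be the density of the minimizer in Lemma 2.2 for $k=p_h^W$. The first assertions then hold, and $\operatorname{Ent}(Q_h\mid P^\mu)\le ch$. The last assertion follows from Pinsker's inequality and Lemma 2.1. In particular, the lemma holds for $W=0$. Denote the objects obtained in that case by $Q_h^0$ and $r_0$.

It remains to prove $I_h^W(\mu)\le ch$. For bounded $W$, Jensen's inequality gives
$$\int\log p_h^We^g\,d\mu\ge E^{Q_h^0}[g(X_h)-A_h-\log r_0(X_0,X_h)].$$
Hence $I_h^W(\mu)/h\le H(\mu)+E^{Q_h^0}L_h(W)$. As $h\downarrow0$ the left side increases and the right side tends to $c$, which proves the inequality. For general $W$, apply it to $W\wedge n$ and use monotone convergence for each fixed $g$. □

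Define
$$\mathcal U=\Big\{U\in B_b(E):\ \sup_{x,t}E^x\exp\int_0^tU(X_s)\,ds<\infty\Big\}.$$
This set contains $0$ and is convex by Hölder's inequality.

LEMMA 2.4. *If $\mu\ll m$, then $H(\mu)\le\sup_{U\in\mathcal U}\mu(U)$. In the Feller case, $\mathcal U$ may be replaced by $\mathcal U\cap C_b(E)$.*

PROOF. Fix $\eta>0$. For $v\in B_b(E)$ with $\inf v>0$, put
$$u=\int_0^\eta p_sv\,ds,\qquad U_v=\frac{v-p_\eta v}{u}.$$
The Feynman–Kac identity ([9], Corollary 2.6) states that $E^x[u(X_t)\exp\int_0^tU_v(X_s)ds]=u(x)$ for all $x$ and $t$. So $U_v\in\mathcal U$.

The function $s\mapsto p_su(x)$ is absolutely continuous with derivative $p_{s+\eta}v(x)-p_sv(x)$. Therefore $\log(u/p_hu)=\int_0^hU_{p_sv}\,ds$, and
$$\int\log\frac u{p_hu}\,d\mu\le h\sup_{U\in\mathcal U}\mu(U).$$
Take $v=e^g$ and let $\eta\downarrow0$. By Lemma 2.1 the left side tends to $\int(g-\log p_he^g)d\mu$, which proves the first claim. In the Feller case take $g\in C(\bar E)$, as Lemma 2.2 allows. All the functions $U_{p_sv}$ are then continuous. □

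LEMMA 2.5. *Let $\mathcal A\subset B_b(E)$ be nonempty and convex. Suppose that $f\in B_b(E)$ and $\mu(f)\le\sup_{U\in\mathcal A}\mu(U)$ for every probability $\mu\ll m$. Then:*

(i) $\inf_{U\in\mathcal A}\rho((f-U)^+)=0$ *for every finite measure $\rho\ll m$.*

(ii) *There are an $m$-null set $N$ and a countable $\mathcal A'\subset\mathcal A$ such that $\mu(f)\le\sup_{U\in\mathcal A'}\mu(U)$ for every $\mu\in\mathcal M(E\setminus N)$.*

PROOF. Let $\mathcal K$ be the set of elements of $L_\infty(m)$ having properties (i) and (ii). Neither property depends on the version chosen. The set $\mathcal K$ is convex, contains $\mathcal A$, and contains every bounded minorant of any of its members. It is closed under bounded a.e. convergence, as one sees by taking the union of countably many null sets and subfamilies.

The intersection of $\mathcal K$ with a closed ball of $L_\infty(m)$ is therefore convex and closed in $L_1(m)$. Hence it is weakly closed in $L_1(m)$, and so weak\* closed in $L_\infty(m)$. By the Krein–Šmulian theorem, $\mathcal K$ is weak\* closed.

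If $f\notin\mathcal K$, some $g\in L_1(m)$ satisfies $m(gf)>\sup_{U\in\mathcal K}m(gU)$. Since $\mathcal K$ contains minorants, $g\ge0$, and clearly $g\ne0$. The probability $\mu=gm/m(g)$ then contradicts the hypothesis. □

For a Borel function $f:E\to[-\infty,\infty)$ that is bounded above, put
$$\lambda_z(f)=\sup\{\nu(f)-H(\nu):\nu\ll m_z\}.$$

LEMMA 2.6. *There is an $\bar m$-null set $Z_f$, off which $\lambda_z(f)$ is Borel, with the following properties.*

(i) *For each $\delta>0$ there is a Borel kernel $\nu_z\ll m_z$, $z\notin Z_f$, with $\nu_z(f)-H(\nu_z)\ge\lambda_z(f)-\delta$.*

(ii) *For every probability $\sigma$ on $Z$ with $\sigma(Z_f)=0$,*
$$\sup\Big\{\mu(f)-H(\mu):\mu\ll\int m_z\,\sigma(dz)\Big\}=\operatorname*{ess\,sup}_\sigma\lambda_z(f).$$

PROOF. The set $\{(z,\nu):\nu\ll m_z\}$ is Borel, by the $\varepsilon$–$\delta$ criterion on a countable generating algebra. The supremum of a Borel function, bounded above, over the sections of a Borel set is universally measurable and has universally measurable $\delta$-maximizers ([2], Propositions 7.47 and 7.50). Use this for $\delta=1/n$ and discard a null set to obtain Borel measurability and (i). The inequality $\ge$ in (ii) follows by mixing the $\nu_z$ over a set $\{\lambda_z(f)>c\}$ of positive $\sigma$-measure and applying Jensen's inequality.

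For the converse, let $E_*$ consist of those $x$ such that $p_h(x,E\setminus D_j)=0$ for all $h$ and all $j$ with $x\in D_j$. Then $m(E_*)=1$. Enlarge $Z_f$ so that $m_z$ is carried by $E_*\cap\pi^{-1}(z)$ for $z\notin Z_f$.

Let $\mu\ll\int m_z\sigma(dz)$ with $H(\mu)<\infty$. Its disintegration $\mu=\int\mu_z\bar\mu(dz)$ satisfies $\bar\mu\ll\sigma$ and $\mu_z\ll m_z$. Let $\gamma=\mu\otimes q$ attain $I_h(\mu)$ in Lemma 2.2. Then $\gamma(D_j\times D_j^c)=0$, and equality of the marginals gives $\gamma(D_j^c\times D_j)=0$. Hence $\pi(x)=\pi(y)$ $\gamma$-a.e., and so $\mu_zq=\mu_z$ for $\bar\mu$-a.e. $z$. By Lemma 2.2,
$$I_h(\mu)=\int\operatorname{Ent}(\mu_z\otimes q\mid\mu_z\otimes p_h)\,\bar\mu(dz)\ge\int I_h(\mu_z)\,\bar\mu(dz).$$
Monotone convergence yields $H(\mu)\ge\int H(\mu_z)\bar\mu(dz)$, and (ii) follows. □

Let $\Lambda_\omega(f)=\sup\{\mu(f)-H(\mu):\mu\ll m_\omega\}$ and $\ell_\omega=\int_0^\infty e^{-t}\delta_{\pi(X_t)}dt$. Since $E^\beta\ell_\omega=\bar m$, each $\bar m$-null set is a.s. $\ell_\omega$-null. Thus
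$$\Lambda(f)=\operatorname*{ess\,sup}_{\bar m}\lambda_z(f),\qquad \Lambda_\omega(f)=\operatorname*{ess\,sup}_{\ell_\omega}\lambda_z(f)\quad P^\beta\text{-a.s.}\tag{2.7}$$
For bounded $f$, define the bounded function
$$f^\sharp(x)=f(x)-\max\{\lambda_{\pi(x)}(f),0\},$$
with $f^\sharp=f$ on $\pi^{-1}(Z_f)$. By (2.7), $\Lambda(f^\sharp)\le0$. By Lemma 2.4, therefore, **Lemma 2.5 applies to $f^\sharp$ with $\mathcal A=\mathcal U$.**

**3. Proof of the upper bound.** Fix a countable dense subset $\mathcal V$ of $C(\bar E)$. Although $J_W$ need not be convex, finitely many linear tests suffice near each point.

LEMMA 3.1. *Let $W\ge0$, $\mu_0\in\mathcal M(\bar E)$ and $0<a<J_W(\mu_0)$. There are $V_1,\dots,V_k\in\mathcal V$ with $\mu_0(V_i)>a$ for all $i$ such that, for $P^\beta$-a.e. $\omega$, some $i$ satisfies*
$$\lambda_{\pi(X_s)}(V_i-W)\le0\quad\text{for a.e. }s.$$

PROOF. Choose $b$ with $a<b<J_W(\mu_0)$. By (1.6), there is a continuous $g:\bar E\to\mathbb R^d$ with $\mu_0(g)=0$ such that, a.s., $I_\omega^W(\mu)\ge b$ whenever $|\mu(g)|<1$. The function
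$$\varphi_\omega(y)=\inf\{I_\omega^W(\mu):\mu(g)=y\}$$
is convex and nonnegative, so it dominates the concave function $b-b|y|$. Some affine function lies between the two. Hence $\varphi_\omega(y)\ge b+\xi\cdot y$ for all $y$, for some $\xi=\xi(\omega)$ with $|\xi|\le b$. Equivalently, $\Lambda_\omega(b+\xi\cdot g-W)\le0$.

By compactness of the ball, there are $V_1,\dots,V_k\in\mathcal V$ such that every $\xi$ with $|\xi|\le b$ satisfies $a+\xi\cdot g<V_i<b+\xi\cdot g$ for some $i$. Keep only the $V_i$ that are used, and apply (2.7). □

We now construct $W$. In part (i) below, the hypothesis involves the same $W$ that absorbs the error in the conclusion. This is the reason for the induction.

PROPOSITION 3.2. *Given $\rho$ and $\varepsilon$ as in Theorem 1.7, there are compact sets $K_n\subset E$, a Borel function $W\ge\sum_n1_{E\setminus K_n}$ with $m(W)+\rho(W)<\varepsilon$, and an $\bar m$-null set $Z_0$, with the following properties.*

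(i) *For every $V\in\mathcal V$, rational $\kappa>0$ and $\eta>0$, there is $U\in\mathcal U$ such that*
$$V-(\kappa+\eta)W\le U\quad\text{on }\pi^{-1}\{z\notin Z_0:\lambda_z(V-\kappa W)\le0\}.$$

(ii) *For $V\in\mathcal V$ and $z\notin Z_0$, $\lambda_z(V-\kappa W)\uparrow\lambda_z(V)$ as $\kappa\downarrow0$.*

PROOF. Replace $\rho$ by $(\rho+m)/2$, so that we need $\rho(W)<\varepsilon/2$. Choose $\varepsilon_n>0$ with $4\sum n\varepsilon_n<\varepsilon$. Let $(V_n,\kappa_n)$ list the elements of $\mathcal V\times(\mathbb Q\cap[0,\infty))$, each infinitely often.

Suppose that bounded $W_1,\dots,W_{n-1}\ge0$ have been chosen. Put $S_n=\sum_{j<n}W_j$ and $f_n=V_n-\kappa_nS_n$. Let $\nu_z^n$ be given by Lemma 2.6(i) for $f_n$ and $\delta=\varepsilon_n$. The measure
$$\rho_n=n(1+\kappa_n)\int\nu^n_{\pi(x)}\,\rho(dx)$$
is finite and absolutely continuous with respect to $m$. By Lemma 2.5(i) and inner regularity, there are $U_n\in\mathcal U$ and a compact $K_n\subset E$ such that
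$$W_n=n(f_n^\sharp-U_n)^++1_{E\setminus K_n}$$
satisfies $(\rho+\rho_1+\dots+\rho_n)(W_n)\le\varepsilon_n$. This completes the induction.

Set $S=\sum_nW_n$ and
$$\Delta(z)=\sum_nn\{\varepsilon_n+(1+\kappa_n)\nu_z^n(S-S_n)\},\qquad W=S+\Delta\circ\pi,$$
with $\Delta=0$ on $\bigcup_nZ_{f_n}$. Interchanging sums gives
$$\rho(W)\le\sum_nn\varepsilon_n+\sum_i(\rho+\rho_1+\dots+\rho_i)(W_i)<\varepsilon/2.$$
Let $Z_0=\{\Delta=\infty\}\cup\bigcup_nZ_{f_n}$, which is $\bar m$-null. For $z\notin Z_0$, the measure $m_z$ is carried by $\pi^{-1}(z)$, and $\nu_z^n(W)<\infty$ for every $n$.

To prove (i), take $n\ge1/\eta$ with $(V_n,\kappa_n)=(V,\kappa)$. If $z\notin Z_0$ and $\lambda_z(V-\kappa W)\le0$, then $\lambda_z(V-\kappa S)\le\kappa\Delta(z)$. Consequently,
$$\lambda_z(f_n)\le\varepsilon_n+\kappa\nu_z^n(S-S_n)+\lambda_z(V-\kappa S)\le(\kappa+1/n)\Delta(z).$$
Since $f_n^\sharp\le U_n+W_n/n$ everywhere, on $\pi^{-1}(z)$ we have
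$$V-\kappa S\le f_n\le U_n+S/n+(\kappa+1/n)\Delta(z).$$
This gives $V-(\kappa+1/n)W\le U_n$ there, the inequality being trivial where $W=\infty$.

For (ii), take $n$ with $(V_n,\kappa_n)=(V,0)$. Then $\lambda_z(V-\kappa W)\ge\lambda_z(V)-\varepsilon_n-\kappa\nu_z^n(W)$. Let $\kappa\downarrow0$, and then let $n\to\infty$ along such indices. □

PROOF OF THEOREM 1.7. Take $W$ from Proposition 3.2. Fix $\kappa>0$, and let $0<a<J_{\kappa W}(\mu_0)$. Since $H\ge0$, we have $J_{\kappa'W}\ge(\kappa'/\kappa)J_{\kappa W}$ for $0<\kappa'<\kappa$. Choose such a rational $\kappa'$ with $J_{\kappa'W}(\mu_0)>a$.

Apply Lemma 3.1 to $\kappa'W$, and let $G=\{\mu:\mu(V_i)>a\text{ for all }i\}$, a neighborhood of $\mu_0$. Let $U_i\in\mathcal U$ be given by Proposition 3.2(i) for $V_i$, $\kappa'$ and $\eta=\kappa-\kappa'$. Almost surely, some $i$ satisfies $(V_i-\kappa W)(X_s)\le U_i(X_s)$ for a.e. $s$. Therefore
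$$e^{-\kappa A_t}1_G(L_t)\le e^{-at}\sum_{i=1}^k\exp\int_0^tU_i(X_s)\,ds.\tag{3.3}$$
The expectation of the sum is bounded in $t$. A finite covering now gives the upper bound for compact sets.

The function $W_*=\sum_n1_{\bar E\setminus K_n}$ is lower semicontinuous on $\bar E$ and infinite off $E$. So $C_M=\{\mu:\mu(W_*)\le M\}$ is a compact subset of $\mathcal M(E)$. Since $W\ge W_*$ on $E$,
$$E^\beta[e^{-\kappa A_t};L_t\notin C_M]\le e^{-\kappa Mt},\qquad J_{\kappa W}(\mu)\ge\kappa\mu(W_*).$$
The first inequality extends the upper bound to closed sets. The second shows that the level sets are compact. □

**4. Proof of the lower bound.** Throughout this section $m(W)<\infty$. Let $d$ be a metric on $\mathcal M(\bar E)$ that gives the weak topology and is induced by a norm dominated by the total variation norm. For compact $C\subset\mathcal M(\bar E)$, $a\ge0$, $\delta>0$ and $K\in\mathbb N$, let $\Gamma_{\delta,K}(C,a)$ be the Borel set of $x$ such that
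$$E^x[e^{-A_n};d(L_n,C)<\delta]\ge e^{-(a+\delta)n}\quad\text{for all integers }n\ge K.$$
Put $\Gamma(C,a)=\bigcap_\delta\bigcup_K\Gamma_{\delta,K}(C,a)$, where rational $\delta$ suffice.

LEMMA 4.1. *Let $\nu$ be an initial law under which all $A_t$ are a.s. finite. If $\nu p_s(\Gamma(C,a))>0$ for some $s$, then for every open $G\supset C$,*
$$\liminf_{t\to\infty}\frac1t\log E^\nu[e^{-A_t};L_t\in G]\ge-a.$$
*Consequently, the complement of $\Gamma(C,a)$ is absorbing.*

PROOF. Take $\delta$ so small that $G$ contains the $2\delta$-neighborhood of $C$. For some $K$,
$$c=E^\nu[e^{-A_s};X_s\in\Gamma_{\delta,K}(C,a)]>0.$$
With $n=\lceil t\rceil$, we have $A_t\le A_s+A_n\circ\theta_s$, and $d(L_t,L_n\circ\theta_s)\to0$ uniformly in $\omega$. By the Markov property, the expectation in the lemma is at least $ce^{-(a+\delta)n}$ for large $t$. Let $\delta\downarrow0$. The last assertion follows by taking $\nu=\delta_x$ and using Lemma 2.1. □

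Call a triple $\alpha=(\mu,h,r)$ from Lemma 2.3 a *tilt*. For $s\in h\mathbb N$, put $\Pi_s=\prod_{0\le jh<s}r(X_{jh},X_{(j+1)h})$. Iterating the change of measure gives, for $\mu$-a.e. $x$, a law $Q^x$ for the sequence of blocks
$$(X_{jh},\,X_{(j+1)h},\,L_h\circ\theta_{jh}),\qquad j\ge0.$$
On the blocks up to time $s$, it is the law induced by $\Pi_se^{-A_s}P^x$. The blocks take values in a standard Borel space, so no path regularity is needed.

Under $\int Q^x\mu(dx)$ the sequence is stationary, and its invariant random variables are a.s. functions of $X_0$. Indeed, if $Y$ is bounded and invariant and $\phi(x)=E^{Q^x}Y$, then $\phi(X_{jh})\to Y$ by martingale convergence. Stationarity then gives $\phi(X_0)=Y$.

By the ergodic theorem there are a set $E_\alpha$, which carries $\mu$ and on which $\mu$ and $m$ are equivalent, and Borel maps $x\mapsto y_x\in\mathcal M(\bar E)$ and $x\mapsto\chi_x$, such that for $x\in E_\alpha$,
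$$L_s\to y_x,\qquad s^{-1}\log\Pi_s\to\chi_x\qquad Q^x\text{-a.s.}$$
We may take $\chi\ge0$, because $E^{Q_h}[\log r\mid X_0]\ge0$ by Jensen's inequality. For $V\in C(\bar E)$,
$$\int(y_x(V)-\chi_x)\,\mu(dx)\ge E^{Q_h}L_h(V)-H(\mu)-\mu(W).\tag{4.2}$$

LEMMA 4.3. *For a tilt $\alpha$, an open $O\subset\mathcal M(\bar E)$ and $b>0$, let $B=\{x\in E_\alpha:y_x\in O,\ \chi_x<b\}$. Up to $m$-null sets, $B\subset\Gamma(\bar O,b)$ and, for $0<w<1$,*
$$B\cap\Gamma(C,a)\subset\Gamma\big(w\bar O+(1-w)C,\ wb+(1-w)a\big).$$

PROOF. Fix $\delta\in(0,1)$ and $K$, and let $D=B\cap\Gamma_{\delta,K}(C,a)$. The conditional probability of an event, given a $\sigma$-algebra, is a.s. positive on that event. So the ergodic theorem shows that, for $m$-a.e. $x\in D$, the chain $(X_{jh})$ visits $D$ with positive limiting frequency $Q^x$-a.s.

Fix such an $x$. With $Q^x$-probability tending to one as $n\to\infty$, some $s\in h\mathbb N\cap[wn,(w+\delta)n]$ satisfies
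$$X_s\in D,\qquad L_s\in O,\qquad\Pi_s\le e^{bs}.$$
For large $n$, one deterministic $s$ in this window therefore has these properties with probability at least $h/(4n)$. For this $s$,
$$E^x[e^{-A_s};L_s\in O,\ X_s\in D]\ge\frac h{4n}e^{-b(w+\delta)n}.$$

Let $n'=\lceil(1-w)n\rceil$. Since $n\le s+n'\le n+\delta n+1$, we have $A_n\le A_s+A_{n'}\circ\theta_s$ and
$$d\big(L_n,\ wL_s+(1-w)L_{n'}\circ\theta_s\big)\le2\delta+2/n.$$
Apply the Markov property at $s$ and use $D\subset\Gamma_{\delta,K}(C,a)$. For large $n$ this gives
$$E^x\big[e^{-A_n};d(L_n,w\bar O+(1-w)C)<4\delta\big]\ge e^{-(wb+(1-w)a+(b+2)\delta)n}.$$
Letting $K\to\infty$ and $\delta\downarrow0$ along sequences proves the second inclusion. For the first, take $D=B$ and $w=1$, and omit the stretch of length $n'$. □

LEMMA 4.4. *There is a countable family of tilts with the following property. For every $V\in\mathcal V$, rational $c$ and $\bar m$-a.e. $z$ with $\lambda_z(V-W)>c$, some tilt $\alpha$ of the family satisfies*
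$$m_z\{x\in E_\alpha:y_x(V)-\chi_x>c\}>0.$$

PROOF. Fix $V$ and $c$. Choose a countable family that maximizes the $\bar m$-measure of the set of $z$ satisfying the conclusion. Suppose that the remaining part $Z'$ of $\{\lambda_z(V-W)>c\}$ has positive measure. Lemma 2.6(ii), with $\sigma=\bar m(\cdot\mid Z')$, gives $\mu\ll m$, carried by $\pi^{-1}(Z')$, with $\mu(V)-\mu(W)-H(\mu)>c$.

By Lemma 2.3 and (4.2), a tilt of $\mu$ with small $h$ has $y_x(V)-\chi_x>c$ on a subset of $\pi^{-1}(Z')$ of positive $m$-measure. This contradicts maximality. Now take the union over $V$ and $c$. □

PROOF OF THEOREM 1.8. For each tilt $\alpha$ of Lemma 4.4, take the support of the image of $m_\omega|_{E_\alpha}$ under $x\mapsto(y_x,\chi_x)$. Let $T_\omega$ be the union of these supports, and set
$$\psi_\omega(y)=\inf\{\chi:(y,\chi)\in\operatorname{conv}T_\omega\}.$$
This function is convex and nonnegative. By Lemma 4.4 and (2.7), a.s.,
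$$\Lambda_\omega(V-W)\le\sup_{(y,\chi)\in T_\omega}\{y(V)-\chi\}$$
for all $V\in\mathcal V$, and hence for all $V\in C(\bar E)$. The two sides are the convex conjugates of $I_\omega^W$ and $\psi_\omega$. By the Fenchel–Moreau theorem, the lower semicontinuous envelope of $\psi_\omega$ is at most $I_\omega^W$.

Let $a>j_W(G)$. On a nonnull set of $\omega$ we then have $\inf_G\psi_\omega<a$. For each such $\omega$ there is a finite list $(\alpha_l,O_l,b_l,w_l)_{l\le k}$ with
$$\sum_lw_l=1,\qquad\sum_lw_l\bar O_l\subset G,\qquad\sum_lw_lb_l<a,\qquad m_\omega(B_l)>0\ \text{ for all }l.$$
Here $O_l$ belongs to a fixed countable base, $b_l$ and $w_l$ are positive rationals, and $B_l$ is the set of Lemma 4.3 for $(\alpha_l,O_l,b_l)$. There are countably many lists, so one of them works with positive probability. Fix it.

Let $B_l^*=\{x:m_{\pi(x)}(B_l)>0\}$. By (1.4), with positive probability the path spends positive time in every $B_l^*$. After renumbering the list, the set
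$$\{(\omega,t_1,\dots,t_k):t_1<\dots<t_k,\ X_{t_l}\in B_l^*\text{ for all }l\}\tag{4.5}$$
has positive measure under $P^\beta\otimes dt_1\cdots dt_k$. Put $\Gamma_{k+1}=E$ and
$$\Gamma_l=\Gamma\left(\frac{\sum_{j\ge l}w_j\bar O_j}{\sum_{j\ge l}w_j},\ \frac{\sum_{j\ge l}w_jb_j}{\sum_{j\ge l}w_j}\right).$$
By Lemma 4.3, $B_l\cap(\Gamma_{l+1}\setminus\Gamma_l)$ is $m$-null. By Lemma 4.1, every $\Gamma_l$ is $\sigma(\pi)$-measurable up to a null set. Conditioning on $\pi$ therefore shows that $B_l^*\cap\Gamma_{l+1}\subset\Gamma_l$ up to an $m$-null set.

The complement of $\Gamma_{l+1}$ is absorbing. So at almost every point of (4.5), $X_{t_{l+1}}\in\Gamma_{l+1}$ implies $X_{t_l}\in\Gamma_{l+1}$, and hence $X_{t_l}\in\Gamma_l$. Backward induction from $X_{t_k}\in\Gamma_k$ gives $X_{t_1}\in\Gamma_1$. Thus $m(\Gamma_1)>0$, and Lemma 4.1 with $\nu=\beta$ gives the lower bound $-a$. Let $a\downarrow j_W(G)$. □

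PROOF OF THEOREM 1.12. Under Condition 1.11, every absorbing set is null or conull. We may therefore take $\pi$ constant and $Z$ to be one point. Then $m_\omega=m$ for every $\omega$, which identifies $J_W$. All exceptional subsets of $Z$ are empty, so (3.3) holds for every path. The proof of Theorem 1.7 is thus uniform in the starting point, and so is the deduction of the upper bound in Corollary 1.9 below. This gives (i).

For (ii), each set $\Gamma_1$ obtained in the last proof has positive measure and so is conull. Only countably many such sets arise as $G$ and $a$ vary. Let $N_0$ be the union of their complements. If $R1_{N_0}(x)=0$ and all $A_t$ are $P^x$-a.s. finite, then Lemma 4.1 applies to each of them with $\nu=\delta_x$. □

**5. The process without killing.** We begin by letting the killing rate tend to zero.

PROOF OF COROLLARY 1.9. Let $W$ be as in Proposition 3.2. We have
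$$P^\beta(L_t\in F,\ L_t(W)\le M)\le e^{\kappa Mt}E^\beta[e^{-\kappa A_t};L_t\in F].$$
Since $J_{\kappa W}\ge J$, the upper bound follows from Theorem 1.7 as $\kappa\downarrow0$.

By Proposition 3.2(ii) and (2.7), the convex functions $\inf_{\kappa>0}I_\omega^{\kappa W}$ and $I_\omega^0$ a.s. have the same conjugate. They therefore have the same infimum over each open $G\subset\mathcal M(\bar E)$. If $a>j_0(G)$, it follows that $j_{\kappa W}(G)\le a$ for some rational $\kappa>0$. Now
$$P^\beta(L_t\in G,\ L_t(W)\le M)\ge E^\beta[e^{-\kappa A_t};L_t\in G]-e^{-\kappa Mt}.$$
Take $M>a/\kappa$ and apply Theorem 1.8. Open subsets of $\mathcal M(E)$ are traces of such sets $G$, so the lower bound follows. □

PROOF OF THEOREM 1.13. By Lemma 3.1, whenever $J(\mu)>0$,
$$J(\mu)\le\sup\{\mu(V):V\in\mathcal V,\ \Lambda(V)\le0\}.$$
Apply Lemma 2.5(ii) twice to each such $V$. First take $\mathcal A=\mathcal U\cap C_b(E)$, as Lemma 2.4 allows. Then take for $\mathcal A$ the convex hull of the functions $h^{-1}(g-\log p_he^g)$. We obtain one null set $N$ such that, on $\mathcal M(E\setminus N)$,
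$$J(\mu)\le\sup_{U\in\mathcal U\cap C_b(E)}\mu(U)\qquad\text{and}\qquad J(\mu)\le H(\mu).$$
By Lemma 2.2 and the Feller property, $H$ is lower semicontinuous on $\mathcal M(E)$. As $H\le I$, this gives $H\le J$, so $J=H$ on $\mathcal M(E\setminus N)$.

For $U\in\mathcal U$, Chebyshev's inequality gives $\sup_xP^x(L_t(U)>a)\le C_Ue^{-at}$. This proves the upper bound on compact subsets of $\mathcal M(E\setminus N)$. Finally, enlarge $N$ to contain the set $N_0$ from the proof of Theorem 1.12 with $W=0$. If $R1_N(x)=0$, then $L_t(N)=0$ $P^x$-a.s., and the lower bound holds under $P^x$. □

For the next two proofs, note the following consequence of Lemma 3.1 with $W=0$. If $0<a<J(\mu_0)$, there are a neighborhood $G$ of $\mu_0$ and $V_1,\dots,V_k\in\mathcal V$ such that, $P^\beta$-a.s.,
$$L_t\in G\quad\Longrightarrow\quad\max_iL_t(V_i^\sharp)>a.\tag{5.1}$$

PROOF OF THEOREM 1.14. Assume (i). Since $\Lambda(V_i^\sharp)\le0$, Chebyshev's inequality and (5.1) give $P^\beta(L_t\in G)\le e^{-at+o(t)}$. Compactness of $\mathcal M(\bar E)$ and Theorem 1.8 then yield (ii).

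Assume (ii), and choose an embedding for which $f$ extends continuously to $\bar E$. By (2.7), $\Lambda_\omega(f)\le\Lambda(f)$ a.s., so $\mu(f)-J(\mu)\le\Lambda(f)$ for every $\mu$. Varadhan's lemma gives (i).

In the symmetric case $m=\beta$. Let $\mathcal E$ be the Dirichlet form. By the spectral theorem, the Feynman–Kac operator with bounded potential $f$ has norm $e^{ts(f)}$ on $L_2(m)$, where
$$s(f)=\sup\{m(fg^2)-\mathcal E(g,g):g\ge0,\ m(g^2)=1\}.$$
For $U\in\mathcal U$ these operators are bounded on $L_\infty(m)$ uniformly in $t$. By symmetry and interpolation the same is true on $L_2(m)$, so $s(U)\le0$. Lemma 2.4 now gives $H(g^2m)\le\mathcal E(g,g)$, as in [7, 9]. Hence $E^me^{tL_t(f)}\le e^{ts(f)}\le e^{t\Lambda(f)}$, which is (i). □

PROOF OF THEOREM 1.15. We use two facts from [11], Section 13. A Polish topology can be refined to a Polish topology with the same Borel sets in which countably many given real Borel functions are continuous. Also, an increasing sequence of such topologies generates another one.

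Start with a Polish topology $\mathcal T_0$ finer than the given one, with the same Borel sets. Given $\mathcal T_n$, choose a metric compactification, and let $\mathcal V_n$ and $J^{(n)}$ be the corresponding $\mathcal V$ and $J$. Apply Lemma 2.5(ii), with $\mathcal A=\mathcal U$, to all $V^\sharp$ with $V\in\mathcal V_n$. This gives one null set $N_n$ and one countable $\mathcal U_n\subset\mathcal U$. Choose $\mathcal T_{n+1}\supset\mathcal T_n$ to make these $V^\sharp$, the members of $\mathcal U_n$ and $1_{N_n}$ continuous.

Let $\mathcal T$ be generated by all the $\mathcal T_n$. Each $\mathcal T$-open set is an increasing union of sets from the $\mathcal T_n$. So the corresponding weak topologies generate the weak topology of $\mathcal T$, and $J=\sup_nJ^{(n)}$ on $\mathcal M(E)$.

The lower bound is Theorem 1.8. For the upper bound, let $0<a'<a<J^{(n)}(\mu_0)$. If $\mu_0(N_n)>0$, the neighborhood $\{\mu:\mu(N_n)>0\}$ has probability zero. Otherwise use (5.1) for $\mathcal T_n$. If $\mu_0(V_i^\sharp)<a$ for every $i$, some smaller neighborhood again has probability zero. In the remaining case, some $U\in\mathcal U_n$ satisfies $\mu_0(U)>a'$, and the neighborhood $\{\mu:\mu(U)>a'\}$ has probability at most $C_Ue^{-a't}$. A finite covering completes the proof. □

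**6. Examples.** The first two examples show the limits of Theorem 1.7.

EXAMPLE 6.1. Let $E=\{-1,1\}^{\mathbb N}$. At rate one, let the process jump from $x$ to $(\zeta,x_1,x_2,\dots)$, where $\zeta$ is a fair sign. The fair product measure $m=\beta$ is invariant and ergodic. Thus $E$ is compact, the semigroup is Feller and Condition 1.11 holds. The generator $\mathcal L$ is bounded, so $H(\mu)\ge-\int\mathcal Lu/u\,d\mu$ for positive continuous $u$. For real $b$, take
$$u_n(x)=\exp\Big(b\sum_{j=2}^{n+1}\Big(1-\frac{j-2}n\Big)x_j\Big),\qquad\frac{\mathcal Lu_n}{u_n}=\exp\Big(bx_1-\frac bn\sum_{j=2}^{n+1}x_j\Big)-1.$$
The law of large numbers gives $I(\mu)\ge1-\int e^{bx_1}d\mu$. The right side is continuous in $\mu$, so it also bounds $J$ from below. Letting $b\to-\infty$, we get $J\ge1$ on the closed set $F=\{\mu:\mu(x_1=1)=1\}$.

However, the first coordinate changes sign at rate $1/2$, so $P^m(L_t\in F)=\frac12e^{-t/2}$. The upper bound of Corollary 1.9 therefore fails for every bounded $W$, and hence so does Theorem 1.7.

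EXAMPLE 6.2. Let $X$ be an irrational linear flow on the two-dimensional torus, and let $\beta=m$ be Haar measure. By Lemma 2.2, $I$ is finite only at $m$. The same is then true of $J$ for every embedding.

Let $W\ge0$ be any integrable function. By the maximal ergodic theorem, the set $B$ of starting points with $\sup_{n\in\mathbb N}L_n(W)\le M$ has positive measure for some $M$. For each $n$, choose a square of side $n^{-3}$ that meets $B$ in measure at least $m(B)n^{-6}$. In time $n$ this square sweeps out a set of measure $O(n^{-2})$. For large $n_0$, the union $D$ of these sets over $n\ge n_0$ has $m(D)<1$. Yet
$$P^m(L_n(D)=1,\ L_n(W)\le M)\ge m(B)n^{-6}\qquad(n\ge n_0).$$
So the upper bound fails for this $W$ once $1_D$ is made continuous. No single $W$ serves for all topologies, or for all $\tau$-closed sets.

EXAMPLE 6.3. On $\mathbb R^2$, let $X$ jump at rate one by a vector with independent exponential coordinates, and let $\beta$ be equivalent to Lebesgue measure. Upper quadrants are absorbing, so $m_{\pi(x)}=\delta_x$ for a.e. $x$. Hence $m_\omega$ is carried by the increasing sequence of visited points and charges each of them. A coupling of $\mu$ with itself that is carried by $\{x\le y\}$ is diagonal, so Lemma 2.2 gives $H\equiv1$.

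The measures with coordinatewise totally ordered support form a closed subset of $\mathcal M(\mathbb R^2)$, in which those carried by finite strictly increasing sequences are dense. The first positions of the process approximate any such sequence with positive probability. Thus $J=1$ on this nonconvex set and $J=\infty$ elsewhere in $\mathcal M(\mathbb R^2)$. All measures in this set are singular with respect to $m$, so $I$ and $J$ are never both finite. Without Condition 1.11, the random reference measure in (1.5) therefore cannot be replaced by $m$.

## REFERENCES

[1] BAXTER, J. R., JAIN, N. C. and VARADHAN, S. R. S. (1991). Some familiar examples for which the large deviation principle does not hold. *Comm. Pure Appl. Math.* **44** 911–923.

[2] BERTSEKAS, D. P. and SHREVE, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case.* Academic Press, New York.

[3] BRYC, W. and DEMBO, A. (1996). Large deviations and strong mixing. *Ann. Inst. H. Poincaré Probab. Statist.* **32** 549–569.

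[4] DAURES, L. (2025). Large deviations for possibly reducible Markov chains on discrete state spaces. arXiv:2507.11166.

[5] DAURES, L. (2026). Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.

[6] DE ACOSTA, A. D. (2022). *Large Deviations for Markov Chains.* Cambridge Univ. Press.

[7] DONSKER, M. D. and VARADHAN, S. R. S. (1975, 1976). Asymptotic evaluation of certain Markov process expectations for large time. I, III. *Comm. Pure Appl. Math.* **28** 1–47; **29** 389–461.

[8] JAIN, N. C. (1990). Large deviation lower bounds for additive functionals of Markov processes. *Ann. Probab.* **18** 1071–1098.

[9] JAIN, N. and KRYLOV, N. (2008). Large deviations for occupation times of Markov processes with $L_2$ semigroups. *Ann. Probab.* **36** 1611–1641. arXiv:0707.4469.

[10] JIANG, Y. and WU, L. (2005). Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures. *Acta Math. Sin. (Engl. Ser.)* **21** 1377–1390.

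[11] KECHRIS, A. S. (1995). *Classical Descriptive Set Theory.* Springer, New York.

[12] KOSYGINA, E., REZAKHANLOU, F. and VARADHAN, S. R. S. (2006). Stochastic homogenization of Hamilton–Jacobi–Bellman equations. *Comm. Pure Appl. Math.* **59** 1489–1521.

[13] LIU, W. and WU, L. (2009). Identification of the rate function for large deviations of an irreducible Markov chain. *Electron. Commun. Probab.* **14** 540–551.

[14] RASSOUL-AGHA, F. and SEPPÄLÄINEN, T. (2011). Process-level quenched large deviations for random walk in random environment. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 214–242.

[15] TAKEDA, M. and TAWARA, Y. (2013). A large deviation principle for symmetric Markov processes normalized by Feynman–Kac functionals. *Osaka J. Math.* **50** 287–307.

[16] WU, L. (2000). Uniformly integrable operators and large deviations for Markov processes. *J. Funct. Anal.* **172** 301–376.

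[17] YILMAZ, A. (2009). Quenched large deviations for random walk in a random environment. *Comm. Pure Appl. Math.* **62** 1033–1075.
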